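\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\calP{\mathcal{P}}
\newcommand\calB{\mathcal{B}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\cor}{cor}

\title{An asymptotic formula for the problem of the kings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the ways to place $n^2$ nonattacking kings, the largest possible number, on a $2n\times 2n$ chessboard. In 1995, Larsen determined the logarithm of this count up to an error of $O(n^{4/5}\log n)$. We determine the count itself up to a factor of $1+o(1)$: it is asymptotic to $Cn^{-3/2}(n/2)^{2n}\exp(cn^{1/4})$, where $c$ and $C$ are given explicitly in terms of elliptic integrals. We also describe a typical placement. It is a pinwheel with four random Young diagrams of width about $n^{3/4}$ attached, and we compute their limit shape.
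\end{abstract}

\section{Introduction}

In how many ways can $q$ identical pieces stand on a chessboard with none attacking another? When the board is large compared with $q$, the answer has a great deal of structure. Chaiken, Hanusa, and Zaslavsky \cite{CHZ} treat pieces like the queen. Bogart and Woods \cite{BW}, whose paper was our starting point, show that a piece with finitely many moves is counted by an eventual \emph{two-level polynomial}. For kings, their formula applies once the side of the board is at least $q-1$, so it describes boards that are nearly empty. What happens when the board is as full as it can be? How many placements are there then, and what do they look like?

For rooks, bishops, and knights, the number of maximum placements is known exactly (see \cite{Brown}). For queens, this is the $n$-queens problem, whose exponential growth rate was found by Simkin \cite{Simkin}. For kings, the maximum placement is unique on a board of odd side. A $2n\times2n$ board holds at most $n^2$ kings, one in each $2\times2$ cell. Let $f(n)$ be the number of ways to place $n^2$ unlabeled nonattacking kings on it. The sequence begins $4, 79, 3600, 281571,\ldots$ \cite{Kot,OEIS}, and determining its growth is the \emph{problem of the kings}. Knuth \cite{Knuth} studied it in 1994, and Wilf \cite{Wilf} found the asymptotics for rectangular boards of fixed width. Larsen \cite{Larsen} proved that
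\[\log f(n)=2n\log(n/2)+O\big(n^{4/5}\log n\big),\]
and we know of no later improvement. A simple construction explains his main term.

\begin{example}\label{ex:pinwheel}
Along row $i$ of cells, the first $a_i$ kings stand on the left of their cells and the rest on the right. Down column $j$ of cells, the first $b_j$ kings stand at the top and the rest at the bottom. Let $n$ be even. Take $a_i\le n/2$ in the northern half of the board and $a_i\ge n/2$ in the southern half. Take $b_j\ge n/2$ in the western half and $b_j\le n/2$ in the eastern half. In each quadrant, either only rows or only columns are sliding, and no two kings attack. This \emph{pinwheel} gives $(n/2+1)^{2n}$ placements, and so does its mirror image.
\end{example}

To state the answer, we need the complete elliptic integrals
\[K=\int_0^{\pi/2}\frac{d\psi}{\sqrt{1-k^2\sin^2\psi}},\qquad E=\int_0^{\pi/2}\sqrt{1-k^2\sin^2\psi}\;d\psi .\]
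Throughout, $k\approx0.9089$ is the unique modulus for which $K=2E$, so that $K\approx2.3210$. (The same modulus defines the ``one-ninth'' constant of approximation theory \cite[Section 4.5]{Finch}.) Also let
\[J=-4+\int_0^1\left(\frac{1-v}{e^{-v}-1+v}+\frac1{e^v-1-v}-\frac4{v^2}+\frac2v\right)dv\approx-4.582.\]

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[f(n)=\big(C+o(1)\big)\,n^{-3/2}\left(\frac n2\right)^{2n}\exp\big(c\,n^{1/4}\big),\]
where
\[c=\frac{2^{17/4}K}{3}\approx14.72\qquad\text{and}\qquad C=\frac{2^{23/2}k^4(1-k^2)^2e^{4J+4}}{\pi K^2}\approx2.11\times10^{-6}.\]
\end{theorem}

The factor $\exp(cn^{1/4})$ has a geometric source. Near the midpoint of each side of the board, one blade of the pinwheel invades the next. The invaded region is a random Young diagram on the scale $n^{3/4}$, with about $n^{1/4}$ corners. Theorem~\ref{thm:shape} gives its limit shape.

\begin{remark}
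The known values of $f(n)$ lie far outside the asymptotic regime. The ratio of $f(n)$ to the formula is about $11$ at $n=8$ and about $35$ at $n=14$. At the latter size, the limit shape would cover half of its quadrant, so the two pinwheels have not yet separated from each other.
\end{remark}

In Section~\ref{sect:skeletons}, we define a \emph{center} of a placement, and we count placements with a given center exactly, as a sum over four partitions.

In Section~\ref{sect:coarse}, we use an entropy argument to show that almost every placement is close to a pinwheel. This is a stability version of Larsen's theorem.

In Section~\ref{sect:defects}, we show that almost every placement has a center. This is the main combinatorial step.

In Section~\ref{sect:one}, we evaluate the sum over a single partition. We compare it to a model with independent multiplicities, in the manner of Fristedt \cite{Fristedt} and Vershik \cite{Vershik}.

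In Section~\ref{sect:four}, we show that the four partitions are asymptotically independent, which finishes the proof. Section~\ref{sect:future} lists some open problems.

\section{Rods, centers, and skeletons}\label{sect:skeletons}

From now on, a \emph{placement} is a placement of $n^2$ nonattacking kings. Rows and columns are those of the $n\times n$ array of cells, numbered from the north and from the west. We call both \emph{lines}, and we call $a_i$ or $b_j$ the \emph{value} of the line. The encoding by two vectors goes back to Knuth \cite{Knuth}; see \cite{Brown}.

\begin{lemma}
Placements correspond bijectively to pairs $a,b\in\{0,\ldots,n\}^n$ for which no $i,j\in[n-1]$ satisfy
\begin{equation}\label{eq:rule}
\big(a_i<j<a_{i+1}\text{ and }b_j<i<b_{j+1}\big)\quad\text{or}\quad\big(a_i>j>a_{i+1}\text{ and }b_j>i>b_{j+1}\big).
\end{equation}
\end{lemma}

\begin{proof}
Kings in cells sharing a side are all nonattacking exactly when the configuration is described by vectors $a,b$ as in Example~\ref{ex:pinwheel}. The first condition in (\ref{eq:rule}) says that the kings in cells $(i,j)$ and $(i+1,j+1)$ attack. The second says that those in $(i,j+1)$ and $(i+1,j)$ do.
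\end{proof}

\begin{definition}
Let $0\le s,t\le n$. The \emph{rod} of row $i$ is the set of cells $(i,j)$ with $\min(t,a_i)<j\le\max(t,a_i)$. The rod of column $j$ is the set of cells $(i,j)$ with $\min(s,b_j)<i\le\max(s,b_j)$. We call $(s,t)$ a \emph{center} of $(a,b)$ if the $2n$ rods are disjoint.
\end{definition}

\begin{lemma}
A pair $(a,b)$ that has a center is a placement.
\end{lemma}

\begin{proof}
By reflection, it suffices to rule out the first condition in (\ref{eq:rule}). If it holds, then two rods share the cell $(i,j)$ when $s\ge i$ and $t\ge j$, the cell $(i+1,j+1)$ when $s\le i$ and $t\le j$, the cell $(i,j+1)$ when $s<i$ and $t>j$, and the cell $(i+1,j)$ when $s>i$ and $t<j$.
\end{proof}

\begin{example}\label{ex:nocenter}
The converse is false: $a=(0,1,3)$, $b=(0,2,3)$ is a placement with no center. The inequalities in (\ref{eq:rule}) are strict, so one sequence can get past a jump of the other by landing exactly on it.
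\end{example}

Fix $(s,t)$. The lines fall into four \emph{arms}: northern rows ($i\le s$), eastern columns ($j>t$), southern rows, and western columns. Within an arm, \emph{outward} means away from the center. Given a pair with this center, define a partition $\lambda$ by
\[\lambda_i=\max_{i\le r\le s}(a_r-t)_+\qquad(1\le i\le s),\]
where $x_+=\max(x,0)$. Its diagram, the set of cells $(i,t+j)$ with $1\le j\le\lambda_i$, lies in the northeast quadrant. The rod of column $t+j$ misses all of the row rods in this quadrant if and only if $b_{t+j}\ge\lambda'_j$, where $\lambda'$ is the conjugate partition. Rotating this definition by quarter turns gives a partition in each quadrant.

\begin{definition}
A \emph{skeleton} $S$ consists of a point $(s,t)$ and four partitions that fit in the four quadrants. A northern row $i$ is a \emph{corner line} if $\lambda_i>\lambda_{i+1}$. Its \emph{range} is the integer interval $[\nu_i,t+\lambda_i]$, where $\nu_i$ is the number of cells of the northwest diagram in row $i$. Corner lines and ranges in the other arms are defined by rotation. We write $L_\ell$ for the size of the range of the line $\ell$.
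\end{definition}

Note that $\nu_s\ge\nu_{s-1}\ge\cdots$ is the conjugate of the northwest partition. In particular, \emph{ranges are nested, and grow as we move outward along an arm}.

The pairs with a given skeleton form a product set. A corner line has a prescribed value (for a northern row, $t+\lambda_i$), and every other line takes any value in its range. Each cell of a diagram adds one to the size of one range and subtracts one from another, so $\sum_\ell L_\ell=n^2+2n$. Put
\[m=\frac n2+1,\qquad w(x)=xe^{1-x}.\]
Then $\sum_\ell(1-L_\ell/m)=0$, so for any numbers $N_\ell$ we have
\begin{equation}\label{eq:balance}
\prod_\ell N_\ell=m^{2n}\prod_\ell\frac{N_\ell}m\,e^{1-L_\ell/m}.
\end{equation}
For $0\le\rho<1$, let $w_\rho=\max(w,\rho)$ and
\begin{equation}\label{eq:W}
W_\rho(S)=m^{2n}\prod_\ell w_\rho(L_\ell/m)\prod_{\ell\text{ corner}}\frac1{\max(L_\ell,\rho m/3)} .
\end{equation}
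By (\ref{eq:balance}), \emph{the number of pairs with skeleton $S$ is $W_0(S)$}. The factor of a corner line in (\ref{eq:W}) is always at least $e^{1-L_\ell/m}/m$, so $W_0\le W_\rho$. We will use the larger weights to absorb errors.

Fix a sequence $\eta=\eta_n\to0$ with $\eta\ge n^{-1/5}$. Call a skeleton \emph{small} if $\abs{s-n/2}$, $\abs{t-n/2}$, and the sides of the four Durfee squares are at most $\eta n$. Let $T_\rho$ be the sum of $W_\rho(S)$ over small skeletons. We prove the following in Sections~\ref{sect:one} and~\ref{sect:four}.

\begin{proposition}\label{prop:T}
For every such sequence $\eta$,
\[T_0=\big(C/2+o(1)\big)\,n^{-3/2}(n/2)^{2n}\exp\big(cn^{1/4}\big).\]
Skeletons in which the innermost line of some arm is a corner line contribute $o(T_0)$. For each fixed $\rho<1$, we have $T_\rho=O(T_0)$, with an implied constant depending only on $\rho$.
\end{proposition}

\section{Almost every placement is close to a pinwheel}\label{sect:coarse}

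For a sequence $a$, let $\alpha_a$ be the uniform probability measure on the points $(i/n,a_i/n,a_{i+1}/n)$, $i\in[n-1]$. Let $\alpha^0$ be the law of $(y,x,x')$, where $y$ is uniform on $[0,1]$ and $x,x'$ are independent and uniform on the half of $[0,1]$ that contains $y$. Define $\alpha^1$ in the same way, using the other half.

\begin{proposition}\label{prop:coarse}
There are sets $\calP_n$ of placements, invariant under quarter turns, such that $(\alpha_a,\alpha_b)\to(\alpha^0,\alpha^1)$ weakly, uniformly over $\calP_n$, and all but $o\big((n/2)^{2n}\big)$ placements lie in $\calP_n$ or its mirror image.
\end{proposition}

\begin{proof}
Let $(\alpha,\beta)$ be a weak limit of pairs $(\alpha_a,\alpha_b)$ coming from placements with $n\to\infty$. Use coordinates $(y,x,x')$ for $\alpha$ and $(z,v,v')$ for $\beta$. Under $\alpha$, the coordinate $y$ is uniform, and $(y,x)$ has the same law as $(y,x')$. The same holds for $\beta$. By (\ref{eq:rule}), the open set $\{x<z<x',\ v<y<v'\}$ is null for $\alpha\otimes\beta$.

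Let $\mathcal D(\alpha)$ be the relative entropy of $\alpha$ with respect to $\bar\alpha$, the product of its $(y,x)$ marginal with Lebesgue measure. We claim that
\begin{equation}\label{eq:entropy}
\mathcal D(\alpha)+\mathcal D(\beta)\ge2\log2,
\end{equation}
with equality only for $(\alpha^0,\alpha^1)$ and $(\alpha^1,\alpha^0)$.

We may assume that both terms are finite. Then $(y,x')$ has a density, hence so does $(y,x)$, and hence so does $\alpha$. For almost every $y$, the conditional law $\alpha_y$ has equal marginals without atoms, so
\[\alpha_y(x<z<x')=\alpha_y(x'<z<x)\quad\text{for every }z.\]
Let $H_y$ be the open set of $z$ for which this quantity is positive. If $(x,x')$ is in the support of $\alpha_y$, then the open interval between $x$ and $x'$ lies in $H_y$. Thus $x$ and $x'$ almost surely lie in the same component of $H_y$. With $H=\{(y,z):z\in H_y\}$, Jensen's inequality gives
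\[\mathcal D(\alpha)\ge-\int_0^1\log\abs{H_y}\,dy\ge-\log\abs H .\]
Define $V_z$ and $V=\{(y,z):y\in V_z\}$ from $\beta$ in the same way. The null set above shows that $\abs{H\cap V}=0$. So $\abs H\abs V\le1/4$, which is (\ref{eq:entropy}).

If equality holds, then almost every $H_y$ is an interval $(u_y,u_y+1/2)$ on which $x,x'$ are independent and uniform, the same is true of $V_z$, and $H$ and $V$ are complementary up to null sets. For almost every $z<1/2$, the set $\{y:u_y<z\}$ is then the complement of $V_z$, and has measure $1/2$. Hence $u_y\in\{0,1/2\}$ almost everywhere. Likewise each $V_z$ is a half of $[0,1]$, and complementarity leaves only the two stated pairs.

Now suppose the inequality in (\ref{eq:entropy}) is strict. By the Donsker--Varadhan formula \cite[Lemma 6.2.13]{DZ}, $\mathcal D(\alpha)$ is the supremum of $\int g\,d\alpha-\log\int e^g\,d\bar\alpha$ over continuous $g$. Replacing $g$ by $g-\log\int_0^1e^g\,dx'$ does not decrease this expression, by Jensen's inequality. So there are $\epsilon>0$ and continuous $g_1,g_2$, each with $\int_0^1e^{g_i}\,dx'=1$ identically, such that
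\[\int g_1\,d\alpha+\int g_2\,d\beta>2\log2+\epsilon .\]
This inequality defines a neighborhood of $(\alpha,\beta)$. Summing over $a_n,a_{n-1},\ldots$ in turn gives $\sum_a\exp\big((n-1)\int g_i\,d\alpha_a\big)\le n^ne^{o(n)}$. The neighborhood therefore contains at most $(n/2)^{2n}e^{-\epsilon n+o(n)}$ placements.

By compactness, only $o\big((n/2)^{2n}\big)$ placements lie outside any fixed neighborhood of the two extremal pairs. Quarter turns fix each of these pairs, and reflections exchange them. Letting the neighborhood shrink slowly gives $\calP_n$.
\end{proof}

Weak convergence says nothing about individual lines, but the rule (\ref{eq:rule}) does.

\begin{lemma}\label{lem:shallow}
Fix $\gamma>0$. For large $n$, every placement in $\calP_n$ has $a_i\le n/2+\gamma n$ whenever $\gamma n\le i\le n/2-\gamma n$.
\end{lemma}

\begin{proof}
Suppose that row $i$ is a counterexample. By weak convergence, there is an $i'<i$ with $i-i'=o(n)$ and $a_{i'}\le n/2+\gamma n/2$. Also, a positive proportion of the $j$ between $n/2+\gamma n/2$ and $n/2+\gamma n$ satisfy $b_j<\gamma n/2$ and $b_{j+1}>n/2-\gamma n/2$. By (\ref{eq:rule}), the sequence $a_{i'},\ldots,a_i$ cannot jump upward over any such $j$, so it takes all of them as values. It is too short to do so.
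\end{proof}

\section{Placements without a center}\label{sect:defects}

In this section we prove the following statement. Together with Proposition~\ref{prop:T}, it gives Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:reduction}
We have $f(n)=(2+o(1))\,T_0$.
\end{theorem}

The idea is to choose a center and mark the lines whose rods collide. As in Example~\ref{ex:nocenter}, each group of marked lines needs an exact landing. This costs a factor of order $1/n$, which pays for the position of the group.

Fix a small $\delta>0$, and let $\rho=0.999$. A line is \emph{low} if its value is less than $n/2-\delta n$, \emph{high} if its value is greater than $n/2+\delta n$, and \emph{middle} otherwise. There are at most $5\delta m$ middle values. In this section, $o(\cdot)$ is uniform over $\calP_n$ and may depend on $\delta$, while the constants in $O(\cdot)$ are absolute. We let $\eta$ tend to zero as slowly as needed.

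\subsection{Marking lines}

Take a placement in $\calP_n$. Let $\Gamma(i)$ be the number of low rows minus the number of high rows among the first $i$. Let $[s_1,s_2]$ be the first maximal interval on which $\Gamma$ attains its maximum. Then row $s_1$ is low, row $s_2+1$ is high, and
\begin{equation}\label{eq:ballot}
\text{every interval $[i,s_1]$ contains at least as many low rows as high rows.}
\end{equation}
Define $[t_1,t_2]$ from the columns, with low and high exchanged. All four endpoints are $n/2+o(n)$. The rows in $(s_1,s_2]$ and the columns in $(t_1,t_2]$ are middle, and we call them \emph{gap lines}.

Put $(s,t)=(s_1,t_1)$. In discussing northern rows, we will only use that $s_1\le s\le s_2$ and $t_1\le t\le t_2$. Everything we say about them therefore applies to the other three arms by rotation.

A \emph{run} is a maximal interval of rows $i\le s_1$ with $a_i\ge t_1$. For $r\le s_1$, let
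\[j(r)=\min\{j>t_1:\ b_j<r\},\]
which may be infinite. A run is \emph{bad} if it contains a row $r$ with $a_r\ge j(r)$, and the largest such $r$ is its \emph{pivot}. We \emph{mark} the gap lines and the lines of the bad runs in all four arms. By Proposition~\ref{prop:coarse}, there are $o(n)$ marked lines.

If two unmarked lines had rods meeting in the northeast quadrant, the row would belong to a bad run. So if we reset the marked rows to $t$ and the marked columns to $s$, we obtain a pair with center $(s,t)$. Let $S$ be its skeleton. For fixed $\gamma>0$ and $r\ge\gamma n$, Proposition~\ref{prop:coarse} gives $j(r)=t+o(n)$, and so $\lambda_r=o(n)$. Thus $S$ is small, and it has $o(n)$ corner lines, none of them marked. A line that is neither marked nor a corner line is \emph{free}. Note that
\begin{equation}\label{eq:free}
\text{every column $j>t_2$ with $b_j<s_1$ is free.}
\end{equation}
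Similarly, every low northern row is free.

\begin{lemma}\label{lem:landing}
A bad run with pivot $r$ is of at least one of the following kinds.
\begin{enumerate}
\item[(i)] Row $r+1$ belongs to the run, and $a_{r+1}=j(r)-1$.
\item[(ii)] Column $j(r)-1$ has value $r$, and $j(r)-1>t_2$.
\item[(iii)] Some gap column has value $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since row $s_1$ is low, $r<s_1$. Let $j=j(r)$. Since column $t_1$ is high, $b_{j-1}\ge r$. If equality holds, then $j-1>t_1$, and we have (ii) or (iii). Otherwise $b_{j-1}>r>b_j$ and $a_r>j-1$, so (\ref{eq:rule}) forces $a_{r+1}\ge j-1\ge t_1$. Then row $r+1$ belongs to the run, and the maximality of $r$ gives $a_{r+1}<j(r+1)\le j$.
\end{proof}

We need one more piece of data. Write $\hat a_i=\max(a_i,t_1)$, and call a row $i$ in a bad run \emph{long} if $\abs{\hat a_i-\hat a_{i+1}}>0.35m$. By Lemma~\ref{lem:shallow}, a northern row that is long or high is either \emph{outer}, with $i=o(n)$, or \emph{inner}, with $s_1-i=o(n)$. Let $i_1$ be the last outer long row (or $0$ if there is none). Let $i_2$ be the first inner long row (or $s_1$ if there is none).

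For each of these two rows $i$ that exists, choose an interval $I$ of length $0.34m$ that still lies between $\hat a_i$ and $\hat a_{i+1}$ when enlarged by $m/1000$ at both ends. We take its left endpoint to be a multiple of $m/1000$, so there are $O(1)$ possible intervals.

\begin{definition}
The \emph{plan} of the placement consists of the skeleton $S$, the gap lines and their values, and the following data for each arm:
\begin{itemize}
\item the bad runs, with the pivot and one kind for each;
\item whether each line in a bad run is middle or not;
\item the lines $i_1$ and $i_2$, each with its interval $I$ and the sign of $a_{i+1}-a_i$.
\end{itemize}
In a run of kind (i), we call row $r+1$ \emph{forced}.
\end{definition}

\subsection{Counting placements with a given plan}

\begin{lemma}\label{lem:plan}
Consider a plan with $g$ gap lines and $p$ runs of kind (i) or (ii). Suppose that, among the unforced lines in its bad runs, $q_1$ are middle and $q_2$ are not. For large $n$, the number of placements in $\calP_n$ with this plan is at most
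\[O(1)\cdot W_\rho(S)\,(3/m)^g\,(6/m)^p\,(15\delta)^{q_1}\,(0.98)^{q_2}.\]
\end{lemma}

\begin{proof}
We count the values of the free lines, then those of the bad runs, and then compare with $W_\rho(S)$.

\emph{Step 1: removing the landings.} Let $c_1<\cdots<c_M$ be the free eastern columns, and suppose $p'$ northern runs have kind (ii). For each of their pivots $r$, the columns $j(r)-1$ and $j(r)$ are free, by (\ref{eq:free}). Delete the $p'$ entries $b_{j(r)-1}$ from the word $(b_{c_1},\ldots,b_{c_M})$, and index what remains as $(x_{p'+1},\ldots,x_M)$.

No information is lost. To undo the deletion, go through the pivots in increasing order, inserting $r$ just before the first entry that is smaller than $r$. Moreover, entries have only moved outward, so $x_v$ lies in the range of $c_v$. The number of possible words is thus $\prod_{v>p'}L_{c_v}$, multiplied by the probability that independent uniform choices from these ranges form a possible word.

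\emph{Step 2: the effect of long rows.} Let $i\in\{i_1,i_2\}$ be a long row with interval $I$. Say $a_i<a_{i+1}$; the other case is symmetric. Group the indices $v>p'$ into disjoint consecutive pairs. Call a pair \emph{$i$-forbidden} if $c_v,c_{v+1}\in I$ and $x_v<i<x_{v+1}$.

The two entries of such a pair came from columns within $o(n)$ of $I$. By (\ref{eq:rule}), the sequence $b$ cannot jump upward over $i$ there, so some column between the two has value $i$. By (\ref{eq:free}) this column is free, and so it was deleted. The deleted entries are distinct. Hence at most one pair is $i_1$-forbidden and at most one is $i_2$-forbidden.

Since $S$ is small, the range of a column $t+j\in I$ has size $m+o(n)$ and contains $[\lambda'_j,s_1]$, where $\lambda'_j=o(n)$. There are $(0.17-o(1))m$ pairs in $I$. A pair in the relevant interval is $i_2$-forbidden if a specified one of its entries lies in $(i_2,s_1]$ and the other lies in $(i_1,i_2)$. It is $i_1$-forbidden if a specified entry lies in $[\lambda'_j,i_1)$ and the other lies in $(i_1,i_2)$. These two events are disjoint, and $(i_1-\lambda'_j)_+$ is the number of $i\le i_1$ with $\lambda_i<j$. So the expected number $\mu$ of forbidden pairs satisfies
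\[0.999\mu\ \ge\ 0.169\,(s_1-i_2)+\sum_{i\le i_1}\big(0.169-\lambda_i/m\big)_+ .\]
The pairs are independent. By Markov's inequality for $1000^{-X}$, where $X$ is the number of forbidden pairs, the probability in Step 1 is at most $10^6e^{-0.999\mu}$.

By (\ref{eq:ballot}), at most $(s_1-i_2+1)/2$ rows in $[i_2,s_1]$ are high. Up to an absolute constant, we may therefore distribute this probability as a \emph{discount} of
\[e^{-0.338}\ \text{ for each high row }i\ge i_2,\qquad e^{-(0.169-\lambda_i/m)_+}\ \text{ for each row }i\le i_1 .\]

\emph{Step 3: the bad runs.} Suppose that the free values in all four arms are known. By (\ref{eq:free}), they and the plan determine the function $j(r)$. Choose the values in the bad runs one at a time, moving outward. A forced row has one possible value, and a middle row has at most $5\delta m$. Any other row is high, and has at most $m$ possible values. If $i_1<i<i_2$, then row $i$ is not long, so it has at most $0.7m+1$.

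\emph{Step 4: comparison with $W_\rho(S)$.} Apart from the discounts, our bound is a product $\prod_\ell N_\ell$ of the numbers of choices. Here $N_\ell=1$ for corner lines, gap lines, forced lines, and the first $p'$ free lines of each arm. Rewrite the product using (\ref{eq:balance}), and divide it by (\ref{eq:W}) one line at a time. A corner line contributes at most $1$, and any other line contributes
\[\frac{N_\ell}m\cdot\frac{e^{1-L_\ell/m}}{w_\rho(L_\ell/m)}.\]
This is at most $1$ if $N_\ell=L_\ell$, at most $3/m$ if $N_\ell=1$, and at most $15\delta$ if $N_\ell\le5\delta m$. Only the unforced high rows in bad runs remain.

An outer row has $L_i=m+\lambda_i+o(n)$. With its discount, it contributes at most $\max(0.7,e^{-0.169})/\rho+o(1)<0.98$.

An inner row may have a short range, so we give it a partner. Counting outward from row $s_1$, match the $v$-th marked high row with the $v$-th free row. This depends only on the plan. By (\ref{eq:ballot}), the partner $i'$ is closer to the center than $i$, so $L_{i'}\le L_i$. If $N_{i'}=L_{i'}$, the two rows together contribute at most
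\[\frac{N_i}m\cdot\frac1{\rho^2}\max_{x\ge0}xe^{2-2x}=\frac{N_i}m\cdot\frac e{2\rho^2}\le1.362\,\frac{N_i}m .\]
With the discount, this is at most $1.362\max(0.7,e^{-0.338})+o(1)<0.98$. If instead $N_{i'}=1$, they contribute at most $(N_i/m)\,e^2/(\rho^2m)$, which is less than $6/m$ times the bound just displayed. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
For the upper bound, fix $S$, the $g$ gap lines, and their values. The rest of a plan is a set of runs with their accompanying data, and the bound in Lemma~\ref{lem:plan} is multiplicative over this set. So the sum over such sets is at most $e^{X_g}$, where $X_g$ is the sum of the weights of all single runs.

Given its pivot, a run of length $u$ can be positioned in at most $u$ ways, and can carry the data for $i_1,i_2$ in $O(u^2)$ ways. Each unforced line other than the pivot contributes $15\delta+0.98\le0.99$, so the sum over $u$ converges. The pivot contributes $15\delta$, plus $0.98$ for the $o(n)$ positions at which it can fail to be middle. Runs of kinds (i) and (ii) have the further factor $6/m$, and so they contribute $O(\delta)+o(1)$ in total. For kind (iii), there are $O(g)$ possible pivots. Thus $X_g=O(\delta+g)$.

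There are at most $(g+1)(5\delta m)^g$ choices for the gap lines and their values. The number of placements in $\calP_n$ with a marked line is therefore at most
\[O(T_\rho)\Big(e^{X_0}-1+\sum_{g\ge1}(g+1)(15\delta)^ge^{X_g}\Big)=O(\delta T_0),\]
by Proposition~\ref{prop:T}. A placement with no marked line has a center with a small skeleton, and there are at most $T_0$ of these. By Proposition~\ref{prop:coarse}, $f(n)\le(2+O(\delta))T_0$.

For the lower bound, consider the placements with a chosen center that are counted by $T_0$. Keep those in which the four innermost lines are neither corner lines nor middle. By Proposition~\ref{prop:T} and the comparison in Step 4, we lose at most $o(T_0)+60\delta T_\rho=O(\delta T_0)$ of them. In a kept placement, row $s$ is low, and in its mirror image across the vertical axis, row $s$ is high.

It remains to see that a placement cannot occur twice, among the kept placements and their mirror images, with different centers $(s,t)$ and $(s',t')$. Say $s<s'$. Since row $s+1$ is not middle, its rods for the two centers share a cell $(s+1,j)$. The rod of column $j$ contains this cell for the first center if $b_j>s$, and for the second center if $b_j\le s$. This is a contradiction, and the case $t\ne t'$ is symmetric. So $f(n)\ge(2-O(\delta))T_0$, and we let $\delta\to0$.
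\end{proof}

\section{One partition}\label{sect:one}

We now isolate the part of (\ref{eq:W}) that belongs to one quadrant. Fix $0<\rho<1$, and let $\varphi(x)=-\log w_\rho(1+x)$. This function is Lipschitz, monotone on each side of $0$, and at least a positive multiple of $x^2$ on $[-3,3]$. Near $0$, we have $\varphi(x)=x^2/2-x^3/3+O(x^4)$.

Also fix $0<\epsilon<1/2$ and $\kappa_0\ge0$. Let $\kappa$ be the function equal to $1$ on $[0,1-\epsilon]$, to $\kappa_0$ on $(1-\epsilon,1+\epsilon]$, and to $0$ beyond. A \emph{corner} of a partition $\lambda$ is a cell $(i,\lambda_i)$ with $\lambda_i>\lambda_{i+1}$. Define
\[z(\lambda)=\exp\Big(-\sum_i\varphi(\lambda_i/m)-\sum_j\varphi(-\lambda'_j/m)\Big)\prod_{\text{corners }(i,j)}\frac{\kappa(i/m)\,\kappa(j/m)}{m+j},\qquad Z=\sum_\lambda z(\lambda).\]
The natural scales are $h=m^{1/4}$ and $N=h^3$.

\subsection{The limit shape}

Let $k'=\sqrt{1-k^2}$ and $D_0=\sqrt2\,k'$. Define $\theta$, $F$, and $y$ on $[D_0,\infty)$ by
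\[\theta(D_0)=1,\qquad\theta'=F=\sqrt{2\theta+2/\theta+4-8k^2},\qquad y(u)=F(u)-u .\]
Then $F(D_0)=2D_0$, $F'=1-\theta^{-2}$, $y(D_0)=D_0$, and $y'=-\theta^{-2}$. Extend these functions to $[0,D_0)$ by $F=2D_0$, $\theta'=F$, and $y=F-u$. Note that $F$ is nondecreasing.

\begin{lemma}\label{lem:curve}
As $u\to\infty$, we have $0<y(u)=O(u^{-3})$ and $\theta(u)=u^2/2+O(1)$. Moreover,
\begin{align*}
V&:=D_0-\frac{D_0^3}2+\int_{D_0}^\infty\Big(\frac{y^2}2+\frac1\theta\Big)du=\frac{2\sqrt2}3K,\\
P&:=\int_{D_0}^\infty\frac{du}{F^2}-\frac1{4D_0}=\frac K{16\sqrt2\,k^2k'^2}.
\end{align*}
\end{lemma}

\begin{proof}
All integrals in $u$ are over $[D_0,\infty)$. Substitute $\theta=\cot^2(\psi/2)$ with $0<\psi\le\pi/2$, and let $\Delta=\sqrt{1-k^2\sin^2\psi}$. Then $F=2\sqrt2\,\Delta/\sin\psi$ and $du/\theta=-d\psi/(\sqrt2\,\Delta)$, so $\int du/\theta=K/\sqrt2$. The identity
\[\frac{\tan^2(\psi/2)}\Delta=\frac d{d\psi}\big(2\Delta\tan(\psi/2)\big)+\frac1\Delta-2\Delta\]
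gives $\int\theta^{-2}\,du=D_0+(K-2E)/\sqrt2$. So our choice of $k$ is exactly what makes $y(\infty)=0$. The estimates for $y$ and $\theta$ follow.

Integrating by parts, $\int(uy+y^2)=\int\theta'y=-D_0+\int1/\theta$. Next, the function
\[A=uy+\frac{y^2}2-\frac1\theta=\theta-\frac{u^2}2+2-4k^2\]
has $A'=y$ and $A=O(u^{-2})$, so $\int A=-D_0A(D_0)-\int uy$. Eliminating $\int uy$ between these two equations gives $\int y^2/2=\frac13\int1/\theta-D_0+D_0^3/2$. Hence $V=\frac43\int1/\theta$.

Finally, $1/(4D_0)=\int F'/(2F^2)$, so
\[P=\int\frac{1+\theta^{-2}}{2F^2}\,du=\frac1{8\sqrt2}\int_0^{\pi/2}\frac{1+\cos^2\psi}{\Delta^3}\,d\psi=\frac1{8\sqrt2}\Big(\frac E{k'^2}+\frac{K-E}{k^2}\Big),\]
and we use $K=2E$ again.
\end{proof}

The limit shape will be $\Omega=\{(u,v)\in\RR_{\ge0}^2:\ \min(u,v)\le y(\max(u,v))\}$. We measure the distance between regions by the area of their symmetric difference.

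\begin{proposition}\label{prop:Z}
As $m\to\infty$,
\[Z=\big(1+o(1)\big)\frac{e^{J(\rho,\kappa)}}{\sqrt{\pi P}}\,h^{-5/2}e^{2Vh},\]
where
\[J(\rho,\kappa)=\lim_{v_0\to0}\left[\int_{v_0}^\infty\Big(\frac{\kappa(v)}{e^{\varphi(-v)}-1}+\frac{\kappa(v)}{(1+v)(e^{\varphi(v)}-1)}\Big)dv-\frac4{v_0}-2\log v_0\right].\]
If $\lambda$ is chosen with probability $z(\lambda)/Z$, then its diagram, scaled by $1/N$, converges in probability to $\Omega$.
\end{proposition}

\subsection{A crude bound}

Before proving Proposition~\ref{prop:Z}, we discard partitions that are too large. Let $\cor(\lambda)$ be the number of corners, and let
\[Q(\lambda)=\sum_i\lambda_i^2+\sum_j\lambda_j'^2=\sum_{(i,j)\in\lambda}(2i+2j-2).\]
At least half of the cells have $i+j>\sqrt{\abs\lambda}$, so $\abs\lambda^{3/2}=O(Q(\lambda))$.

\begin{lemma}\label{lem:crude}
For fixed $A,\gamma>0$, we have $\sum_\lambda(A/m)^{\cor(\lambda)}e^{-\gamma Q(\lambda)/m^2}\le e^{O(h)}$.
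\end{lemma}

\begin{proof}
A partition is determined by three lists. For each corner $(i,j)$ with $i>N$, record $i$ and the number of columns of height $i$. For each corner with $i\le N<j$, record $j$ and the number of rows of length $j$. For the other corners, record their set of rows and their set of columns. Each of the first two lists contributes a factor of at most
\[\prod_{x>N}\Big(1+\frac{A/m}{e^{\gamma x^2/m^2}-1}\Big)\le e^{O(m/N)},\]
and the third contributes at most $\sum_r(N^r/r!)^2(A/m)^r\le e^{2N\sqrt{A/m}}$.
\end{proof}

Call $\lambda$ \emph{moderate} if $Q(\lambda)\le Bh^9$ and $\cor(\lambda)\le Bh$, where $B$ is a large constant. Applying the lemma with $2A$ and $\gamma/2$ shows that the other partitions contribute at most $e^{-B'h}$ to its sum, where $B'\to\infty$ as $B\to\infty$. In particular, they contribute $o(1)$ to $Z$. A moderate partition has area $O(h^6)$, and its Durfee square has side at most $BN$.

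\subsection{Proof of Proposition~\ref{prop:Z}}

\emph{Step 1: cutting at the Durfee square.} Let $d$ be the side of the Durfee square, with $1\le d\le BN$, and put $D=d/N$. The rest of $\lambda$ has a lower piece and a right piece. For $x>d$, let $\mu_x$ be the number of columns of height $x$ (for the lower piece) or rows of length $x$ (for the right piece). Let $Y_x=\sum_{i\ge x}\mu_i$, so that $Y_x\le d$. Put
\[\big(g(v),\chi(v)\big)=\big(\varphi(-v),\ \kappa(v)\big)\qquad\text{or}\qquad\big(\varphi(v),\ \kappa(v)/(1+v)\big)\]
for the lower and right piece, respectively. Give a piece the weight
\[\exp\Big(-d\,g(d/m)-\sum_{x>d}\mu_x\big(g(x/m)-g(d/m)\big)-\sum_{x>d}\frac{Y_x^2}{2m^2}\Big)\prod_{x:\,\mu_x>0}\frac{\chi(x/m)}m .\]
Let $z^\circ(\lambda)$ be the product of the two weights, times $1/(m+d)$ if $(d,d)$ is a corner. This happens exactly when both pieces have $Y_{d+1}<d$. For moderate $\lambda$, Taylor expansion gives $z(\lambda)=z^\circ(\lambda)e^{\Xi+o(1)}$, where
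\begin{equation}\label{eq:Xi}
\Xi=\sum_{\text{lower}}\frac{Y_x^3}{3m^3}-\sum_{\text{right}}\frac{Y_x^3}{3m^3}-\sum_{\text{lower},\ \mu_x>0}\frac{Y_x}m=O(1).
\end{equation}
We first evaluate $Z^\circ=\sum z^\circ(\lambda)$, to which Lemma~\ref{lem:crude} also applies. Let $H_1(d,l)$ and $H_2(d,l)$ be the total weights of the lower and right pieces with $Y_{d+1}=l$.

\emph{Step 2: independent multiplicities.} Let $\zeta\in[1/2,2]$ be a parameter, and define
\[y_x=Ny(x/N),\qquad\vartheta_x=\frac\zeta{h^2}+g(x/m)-g(d/m)+\frac1{m^2}\sum_{d<i\le x}y_i,\qquad\Theta(u)=\zeta+\int_D^uF .\]
With $r(v)=g(v)-v^2/2$, we have
\begin{equation}\label{eq:vartheta}
\vartheta_x=h^{-2}\Theta(x/N)+r(x/m)-r(d/m)+O(h^{-5}).
\end{equation}
For $d<x\le2m$ and $u=x/N$, both $h^2\vartheta_x$ and $\Theta(u)$ lie between two positive multiples of $1+u^2$.

Let $\PP$ make the $\mu_x$ independent, with relative weight $1$ for the value $0$ and $\chi(x/m)e^{-\mu\vartheta_x}/m$ for each value $\mu\ge1$. Writing $Y_x^2=2y_xY_x-y_x^2+(Y_x-y_x)^2$, we obtain the exact formula
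\begin{equation}\label{eq:tilt}
H_i(d,l)=\exp\Big(-d\,g(d/m)+\frac{\zeta l}{h^2}+\sum_{x>d}\frac{y_x^2}{2m^2}+\Lambda_i\Big)\,\mathcal E_i(d,l),
\end{equation}
where
\[\Lambda_i=\sum_{x>d}\log\Big(1+\frac{\chi(x/m)}{m(e^{\vartheta_x}-1)}\Big),\qquad\mathcal E_i(d,l)=\EE\Big[\exp\Big(-\sum_{x>d}\frac{(Y_x-y_x)^2}{2m^2}\Big);\ Y_{d+1}=l\Big].\]

\emph{Step 3: the normalizing factors.} The terms of $\Lambda_i$ are $O(h^{-2}/(1+u^2))$. Up to an error of $o(1)$, we may therefore linearize the logarithm, drop the error term in (\ref{eq:vartheta}), and replace the sum by an integral over $v=x/m$.

Fix a small $v_0>0$. For $v\ge v_0$, the integrand tends uniformly to $\chi(v)/(e^{g(v)}-1)$. For $v\le v_0$, we have $h^2/\Theta(hv)=O(v^{-2})$ and $r(v)=\pm v^3/3+O(v^4)$, with opposite signs for the two pieces. The first-order effects of $r$ cancel, and the two integrands add up to
\[(2-v)\,\frac{h^2}{\Theta(hv)}+O(1).\]
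Since $\Theta(u)=u^2/2+O(1)$, the integral of this over $[d/m,v_0]$ is
\[2h\int_D^\infty\frac{du}\Theta-\frac4{v_0}-2\log(hv_0)-I+O(v_0)+o(1),\qquad I=\lim_{R\to\infty}\Big(\int_D^R\frac{u\,du}\Theta-2\log R\Big).\]
Here $I$ is a continuous function of $D$ and $\zeta$. The cubic terms in the two copies of $d\,g(d/m)$ also cancel. Letting $v_0\to0$, we obtain from (\ref{eq:tilt}), uniformly in all parameters,
\begin{equation}\label{eq:product}
H_1(d,l)H_2(d,l')=h^{-2}\,e^{2hG(D,\zeta)+J(\rho,\kappa)-I+o(1)}\,e^{-\zeta(2d-l-l')/h^2}\,\mathcal E_1(d,l)\,\mathcal E_2(d,l'),
\end{equation}
where
\[G(D,\zeta)=\zeta D-\frac{D^3}2+\int_D^\infty\Big(\frac{y^2}2+\frac1\Theta\Big)du .\]
Note that $G(D_0,1)=V$.

Now sum $e^{-\zeta(2d-l-l')/h^2}$ over $0\le l,l'\le d$, with the factor $1/(m+d)$ when $l,l'<d$. The result is $O(h^2)$, and it is $(2/\zeta+o(1))h^2$ when $D$ is bounded away from $0$.

\emph{Step 4: a uniform upper bound.} Consider a block of $\gamma N$ consecutive indices in $(d,d+2N]$, with $\gamma>0$ fixed. In this block, $\PP(\mu_x>0)$ has order $h^{-2}$. Given $\mu_x>0$, the variable $\mu_x$ is geometric, with mean of order $h^2$. The characteristic function of the sum over the block therefore has modulus at most
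\begin{equation}\label{eq:char}
\exp\big(-\gamma'h\min(1,h^4\omega^2)\big),\qquad\abs\omega\le\pi,
\end{equation}
for some $\gamma'>0$. By Fourier inversion, this sum takes each value with probability $O(h^{-5/2})$. So if an event $\mathcal A$ depends only on the $\mu_x$ with $x\le d+N$, or only on those with $x>d+N$, then
\begin{equation}\label{eq:smooth}
\PP(\mathcal A\text{ and }Y_{d+1}=l)=O\big(h^{-5/2}\big)\,\PP(\mathcal A).
\end{equation}
In particular, $\mathcal E_i(d,l)=O(h^{-5/2})$.

Take $\zeta=1$, and let $M(D)=\int_D^\infty\Theta^{-2}\,du$. Then $M(D_0)=D_0$, and $M$ is nonincreasing because $F$ is nondecreasing. Differentiating,
\[\frac d{dD}G(D,1)=F(D)\big(M(D)-D\big)-\frac12\big(D-y(D)\big)^2 .\]
This is at most $-2D_0(D-D_0)$ for $D\ge D_0$, and at least $2D(D_0-D)$ for $D\le D_0$. Hence $G(D,1)\le V-\gamma(D-D_0)^2$ on $[0,B]$, for some $\gamma>0$.

Write $D=D_0+\xi h^{-1/2}$, so that consecutive values of $d$ give values of $\xi$ at distance $h^{-5/2}$. We have shown that the terms of $Z^\circ$ with a given $d$ add up to
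\begin{equation}\label{eq:dominate}
O\big(h^{-5}e^{2Vh-2\gamma\xi^2}\big).
\end{equation}
It now suffices to evaluate (\ref{eq:product}) when $\xi$ is bounded and $d-l$ and $d-l'$ are $O(h^2)$.

\emph{Step 5: the Gaussian limit.} In this range, take $\zeta=\theta(D)$, so that $\Theta=\theta$. The derivative of $G(D,\theta(D))$ is $\theta-1/\theta-(D-y)^2/2$, and so
\begin{equation}\label{eq:G}
2hG(D,\theta(D))=2Vh+4D_0\xi^2+o(1).
\end{equation}
By (\ref{eq:vartheta}), with $u=x/N$, the variable $\mu_x$ has mean $\theta(u)^{-2}(1+O(u/h))$, variance $2h^2\theta(u)^{-3}(1+O(u/h))$, and third moment $O(h^4\theta(u)^{-4})$.

Let $X(u)=h^{-5/2}(Y_x-y_x)$ for $x=\lceil Nu\rceil$. The exponential in $\mathcal E_i$ is then $\exp(-\frac12\int_D^\infty X^2)$. The process $X$ has independent increments, mean $O(h^{-1/2}u^{-2})$, and variance $O(u^{-5})$. By Lyapunov's central limit theorem, it converges to a centered Gaussian process $\calB$ with independent increments and variance $\int_u^\infty2\theta^{-3}$. The condition $Y_{d+1}=l$ says that $X$ equals $2\xi+o(1)$ at its left endpoint. We claim that
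\begin{equation}\label{eq:local}
h^{5/2}\mathcal E_i(d,l)=\Phi(2\xi)+o(1),\qquad\text{where}\quad\Phi(z)\,dz=\EE\Big[e^{-\frac12\int_{D_0}^\infty\calB^2};\ \calB(D_0)\in dz\Big].
\end{equation}
To see this, replace $\int X^2$ by a Riemann sum over a fixed finite mesh that includes $D+1$. For a long and fine mesh, the error is small in probability, by Kolmogorov's inequality and the moment bounds. By (\ref{eq:smooth}), the resulting change in $h^{5/2}\mathcal E_i$ is also small. The Riemann sum is a function of finitely many independent block sums. All of these satisfy the central limit theorem, and by (\ref{eq:char}) the first satisfies the local limit theorem. This gives (\ref{eq:local}).

We compute $\Phi$ by the method of Cameron and Martin \cite{CM}. With $u$ in place of $D_0$, the measure in (\ref{eq:local}) is $U(u)^{-1/2}$ times a centered normal law of some variance $v(u)$, where $U(\infty)=1$. Decreasing $u$ by $du$ convolves this measure with a normal law of variance $2\theta^{-3}du$ and multiplies it by $e^{-z^2du/2}$. Thus
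\[v'=v^2-2\theta^{-3},\qquad U'=-vU,\qquad\text{and so}\qquad U''=2\theta^{-3}U.\]
The function $F$ is an unbounded solution of the last equation, so $U=F\int_u^\infty F^{-2}$. Since $F'(D_0)=0$, we have $vU=1/(2D_0)$ at $D_0$, and therefore
\[\Phi(z)=\sqrt{D_0/\pi}\,\exp\Big(-2D_0^2z^2\int_{D_0}^\infty F^{-2}\Big).\]
Combining (\ref{eq:product}), (\ref{eq:dominate}), (\ref{eq:G}), and (\ref{eq:local}), we find that
\[Z^\circ\sim2h^{-5/2}e^{2Vh+J(\rho,\kappa)-I_0}\,\frac{D_0}\pi\int_{-\infty}^\infty e^{-16D_0^2P\xi^2}\,d\xi=\frac{h^{-5/2}e^{2Vh+J(\rho,\kappa)-I_0}}{2\sqrt{\pi P}},\]
where $I_0$ is the value of $I$ at $D=D_0$, $\zeta=1$.

\emph{Step 6: returning to $Z$.} Choose $\lambda$ with probability $z^\circ(\lambda)/Z^\circ$. By Step 4, we may condition on $d,l,l'$ in the range of Step 5. By (\ref{eq:smooth}) and (\ref{eq:local}), an event of the type in (\ref{eq:smooth}) then has probability $O(\PP(\mathcal A))$. The moment bounds thus give, in probability and for both pieces,
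\[\max_x\abs{Y_x-y_x}=o(N),\qquad\sum_x\abs{Y_x-y_x}=o(N^2),\qquad\sum_{\mu_x>0}\frac{y_x}m\to\int_{D_0}^\infty\frac y\theta\,du .\]
For the last statement, note that $\PP(\mu_x>0)=h^{-2}\theta(u)^{-1}(1+O(u/h))$, and that the variance of the sum is $O(1/h)$.

So the scaled diagram converges to $\Omega$. Also, $\lambda$ is moderate with probability $1-o(1)$, the two cubic sums in (\ref{eq:Xi}) have the same limit, and $\Xi\to-\int y/\theta$. Since $\Xi$ is bounded on moderate partitions, $Z\sim Z^\circ\exp(-\int y/\theta)$, and the limit shape carries over to $z$. Finally, $u+y=\theta'$, so
\[I_0+\int_{D_0}^\infty\frac y\theta\,du=\lim_{R\to\infty}\big(\log\theta(R)-2\log R\big)=-\log2 .\]
This proves Proposition~\ref{prop:Z}. \qed

\section{Four partitions}\label{sect:four}

The four partitions of a skeleton interact, because each line meets two quadrants and because the center can move. We show that both effects vanish in the limit.

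\begin{proof}[Proof of Proposition~\ref{prop:T}]
Fix $0<\rho<1$, and write $\sigma=s-n/2$ and $\tau=t-n/2$. A northern row has
\[L_i-m=\tau+\lambda_i-\nu_i .\]
Since $\lambda_i$ decreases and $\nu_i$ increases, Chebyshev's sum inequality gives $\sum_i\lambda_i\nu_i\le\abs\lambda\abs\nu/s$. In a small skeleton, each partition has area $o(n^2)$, and so $\abs\lambda^2/n=o(Q(\lambda))$. All cross terms in $\sum_\ell(L_\ell-m)^2$ are therefore negligible, and
\[\sum_\ell(L_\ell-m)^2\ge\big(1-o(1)\big)\Big(n(\sigma^2+\tau^2)+\sum Q(\lambda)\Big),\]
where the last sum is over the four partitions. Hence, for some $A,\gamma>0$,
\[W_\rho(S)\le m^{2n}e^{-\gamma(\sigma^2+\tau^2)/m}\prod(A/m)^{\cor(\lambda)}e^{-\gamma Q(\lambda)/m^2}.\]
By Lemma~\ref{lem:crude}, at a cost of $o(m^{2n})$, we may assume that all four partitions are moderate and that $\sigma^2+\tau^2\le Bh^5$. Conversely, every such skeleton is small.

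For such a skeleton, $\lambda_i=O(h)$ when $i\ge s/2$, and $\nu_i=O(h)$ when $i\le s/2$. So $\sum_i\lambda_i\nu_i=O(h^7)=o(m^2)$. For bounded $x$ and $x'$, we have
\[\varphi(x+x')=\varphi(x)+\varphi(x')+xx'+O\big(\abs{xx'}(\abs x+\abs{x'})\big),\]
by Taylor's theorem when both are small, and by the Lipschitz property otherwise. Apply this first to $\lambda_i/m$ and $-\nu_i/m$, and then to their sum and $\tau/m=O(h^{-3/2})$. Summing over all lines,
\begin{equation}\label{eq:decouple}
\sum_\ell\varphi\Big(\frac{L_\ell}m-1\Big)=\sum_{\text{four }\lambda}\Big(\sum_i\varphi\Big(\frac{\lambda_i}m\Big)+\sum_j\varphi\Big(-\frac{\lambda'_j}m\Big)\Big)+\frac{n(\sigma^2+\tau^2)}{2m^2}+\frac{\sigma A_1+\tau A_2}{m^2}+o(1).
\end{equation}
Here each $A_i$ is the sum of two of the four areas minus the sum of the other two. Summing the terms involving $\sigma$ and $\tau$ over the center gives the factor
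\begin{equation}\label{eq:center}
\big(1+o(1)\big)\frac{2\pi m^2}n\exp\Big(\frac{A_1^2+A_2^2}{2nm^2}\Big).
\end{equation}
The exponent is bounded, since $A_i=O(h^6)$. If the four partitions are independent with law $z/Z$, it tends to $0$ in probability, by Proposition~\ref{prop:Z}.

It remains to compare the corner factors. Fix $\epsilon>0$. A corner in a row $i\le(1-\epsilon)m$ has $\nu_i=O(h)$, so $L_i=(m+\lambda_i)(1+O(h^{-3/2}))$, and there are only $O(h)$ corners. A corner in any other row has $1/\max(L_i,\rho m/3)\le(6/\rho)/(m+\lambda_i)$. Taking $\kappa_0=6/\rho$, we conclude that
\[T_0\le T_\rho\le\big(1+o(1)\big)\,m^{2n}\,\frac{2\pi m^2}n\,Z^4 .\]
For this choice, $J(\rho,\kappa)\to J$ if we let $\epsilon\to0$ and then $\rho\to0$.

For the lower bound, take $\kappa_0=0$ and $\rho<w(\epsilon/2)$. Moderate partitions with $z(\lambda)>0$ fit in their quadrants, and they make no innermost line a corner line. They also give $\epsilon m/2\le L_\ell\le2m$ for every line, so $W_0=W_\rho$. These skeletons therefore contribute $(1+o(1))\,m^{2n}(2\pi m^2/n)Z^4$ to $T_0$. Again $J(\rho,\kappa)\to J$ as $\epsilon\to0$.

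The two bounds match, which proves the last two statements of the proposition. Since $m^{2n}\sim e^4(n/2)^{2n}$ and $h=(n/2)^{1/4}+o(1)$, they give
\[T_0\sim\frac{e^{4J+4}}{\pi P^2}\Big(\frac n2\Big)^{2n-3/2}\exp\big(8V(n/2)^{1/4}\big).\]
Substituting $V$ and $P$ from Lemma~\ref{lem:curve} yields the first statement.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The same estimates tell us what a typical placement looks like.

\begin{theorem}\label{thm:shape}
With probability $1-o(1)$, a uniformly random placement or its mirror image has a center $(s,t)$ with a small skeleton. The variables $(2s-n)/\sqrt n$ and $(2t-n)/\sqrt n$ converge in distribution to independent standard normal variables. Each of the four diagrams, scaled by $(n/2)^{-3/4}$, converges in probability to $\Omega$.
\end{theorem}

\begin{proof}
The placements kept in the proof of Theorem~\ref{thm:reduction}, with their mirror images, are all but an $O(\delta)$ fraction of the total, and they account for all but an $O(\delta)$ fraction of $2T_0$. So the law of the skeleton is within $o(1)$ of $W_0/T_0$ in total variation. The skeletons used for the lower bound above carry a fraction of $T_0$ that tends to $1$ as $\epsilon\to0$. For these, the claims follow from (\ref{eq:decouple}), (\ref{eq:center}), and Proposition~\ref{prop:Z}.
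\end{proof}

\section{Future Directions}\label{sect:future}

Our proof gives no rate of convergence, because Section~\ref{sect:coarse} relies on compactness. We expect a full expansion in powers of $n^{-1/4}$, perhaps with logarithms. It would be useful to know how large $n$ must be before the pinwheel dominates.

Rectangular boards are a natural next case. Rods, centers, and skeletons all make sense there, but the pinwheel no longer gives rows and columns ranges of equal size. What shape replaces it, and how does the count pass from Theorem~\ref{thm:main} to Wilf's formula \cite{Wilf} as the board narrows? One can ask the same questions about kings in three dimensions.

Finally, we now understand the number of placements of $q$ kings at both ends of the range of $q$. The two-level polynomial of \cite{BW} covers nearly empty boards, and Theorem~\ref{thm:main} covers full ones. In between, Hadas and Peled \cite{HP} show that dense random packings in the infinite plane have columnar order, with sliding in just one direction. How many kings must be removed from a full board before the pinwheel disappears?

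\end{document}
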